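\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ez}{\mathbf{E}_{\zeta}}
\newcommand{\ind}{\mathbf{1}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[The limit of the posterior in discrete decompounding]{Decompounding discrete distributions: The limit of the posterior and the coverage of credible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bernstein--von Mises theorem; Compound Poisson process; Credible set; Gibbs measure; L\'evy measure; Non-parametric Bayesian estimation}

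\begin{abstract}
A compound Poisson process with jumps in $\N$ or in $\Z$ is observed at discrete times, and its L\'evy measure is given a conjugate gamma prior. We find the limit in $\ell_1$ of the posterior on the scale $1/\sqrt n$. The true L\'evy measure may have unbounded support and an irregular tail. A moment of order above one suffices, and order one does not. The Bernstein--von Mises theorem holds if and only if the support, with the origin added, is closed under addition. In that case the posterior mean is efficient and credible sets have exact asymptotic coverage. Otherwise the limit is a non-Gaussian Gibbs measure, which we characterise. We also show that small shape parameters in the prior bring this limit arbitrarily close to the Gaussian law of an oracle who knows the support. The results hold in any dimension $d$, with moments of order above $d$.
\end{abstract}

\maketitle

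\section{Introduction}

\subsection{Problem formulation}

Let $X$ be a compound Poisson process whose jumps lie in $\J=\N_0^d\setminus\{0\}$ (the one-sided case) or in $\J=\Z^d\setminus\{0\}$ (the two-sided case). The reader loses nothing essential by taking $d=1$. Jumps of size $k$ arrive at rate $\nu(k)$, and the total intensity $\lambda=\sum_k\nu(k)$ is finite. We see the increments $Z_i=X_{t_i}-X_{t_{i-1}}$ for times $0=t_0<\dots<t_n=T$, and want to recover the L\'evy measure $\nu$.

For $\J=\N$, \cite{gmm20} proposed a Bayesian method based on gamma priors. Its main attraction, compared with plug-in estimators, is that it comes with credible sets. For a simplified prior, equidistant times and a true measure $\nu_0$ of finite support, they proved contraction at the rate $1/\sqrt n$ up to a logarithm. They left three questions open: the frequentist coverage of the credible sets, the case of unbounded support, and jumps of both signs.

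\subsection{Approach and results}

We treat the three questions together by finding the limit of the whole posterior. Our prior makes the $\nu(k)$ independent gamma variables, is not truncated and does not depend on $n$. The gaps $t_i-t_{i-1}$ may take finitely many different values. We prove the following.

\begin{enumerate}[(i)]
\item The posterior law of $\sqrt n(\nu-\nu_0)$ has a limit on $\ell_1$, which is characterised by explicit one-dimensional conditional distributions (Theorem~\ref{thm:limit}).
\item The limit is Gaussian exactly when every non-zero sum of possible jumps is itself a possible jump. Credible sets then have exact asymptotic coverage (Theorem~\ref{thm:bvm}).
\item Whatever the support, the coverage is as close as desired to the nominal level if enough shape parameters are small enough (Theorem~\ref{thm:oracle}).
\end{enumerate}

The usual proof of a Bernstein--von Mises theorem shifts the parameter in a least favourable direction; see \cite{cr15}. Here that direction involves convolution powers of $\nu_0$, which can be much larger than $\nu_0$, and the shift can then leave the set of non-negative measures. We move instead along the direction $\chi\cdot(\nu_0-\nu)$, where $\chi$ is a smooth weight on the jump sizes. This direction is always admissible. The key estimate says that $\chi$ almost commutes with compounding. It leads to a bound for the posterior error over each range of jump sizes, with no loss of $\log n$.

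\subsection{Related literature}

Plug-in estimators for discrete decompounding and their limit laws are due to \cite{bg03,bg04}. \cite{coca18} constructs efficient spectral estimators from equidistant data, and allows jumps in $\Z$. Such jumps arise in models of price changes, see \cite{bps12}.

The closest Bayesian result is the Bernstein--von Mises theorem of \cite{ns19}. It concerns jumps on a circle, with a L\'evy density that is bounded away from zero and has smoothness above $5/2$. Neither tails nor zeros occur in that setting. For directly observed discrete data, see \cite{bog09}. Non-Gaussian posterior limits at the boundary of a finite-dimensional parameter space are studied by \cite{bochkina14}. In our problem infinitely many coordinates may lie on the boundary, and they interact. We know of no earlier limit theorem for the posterior in non-parametric discrete decompounding.

Several tools are borrowed. Integration by parts under a smoothly localised posterior is used by \cite{rosa26} to prove Bernstein--von Mises theorems for functionals. Commuting an operator with a slowly varying weight goes back to \cite{ct73}. Uniqueness of a Gibbs measure with a convex potential is proved through a coupling by \cite{fs97}; we use the rearrangement of \cite{knothe57} in place of their dynamics.

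\subsection{Outline}

Section~\ref{sec:prior} describes the prior and the likelihood. Section~\ref{sec:asymptotics} states and proves the theorems, and Section~\ref{sec:outlook} lists what remains open. Auxiliary lemmas are proved in Appendix~\ref{app}.

\subsection{Notation}

We write $|z|=\sum_i|z_i|$ and $M_p(f)=\sum_z|z|^p|f(z)|$. Sequences are extended by zero to $\Z^d$, and $\delta_k$ is the unit mass at $k$. We put $\exp(f)=\sum_{j\ge0}f^{*j}/j!$ and $\bar f=f-(\sum_zf(z))\delta_0$. The norm $\sum_z(1+|z|)^p|f(z)|$ is submultiplicative under convolution. The Kullback--Leibler divergence is denoted by $KL$, and posterior expectation by $\E$. The constants $c,C$ and those hidden in $\lesssim$ may depend on $\nu_0$, the prior, the design and the exponents fixed below. Any other dependence is shown by a subscript.

\section{Prior and likelihood}\label{sec:prior}

\subsection{Prior}

Fix $\gamma>d$. Under the prior $\Pi$ the coordinates of $\nu$ are independent, with
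\begin{equation}\label{eq:prior}
\nu(k)\sim\operatorname{Gamma}(a_k,b_k),\qquad b_k\asymp|k|^{2\gamma},\qquad k\in\J .
\end{equation}
Here $b_k$ is a rate parameter. The shapes $a_k>0$ are bounded, and $a_k\ge1$ for all but finitely many $k$. Given the numbers $\mu_k$ of jumps of each size on $[0,T]$, the $\nu(k)$ are independent $\operatorname{Gamma}(a_k+\mu_k,b_k+T)$ variables. For $\J=\N$ we have $\mu_k=0$ when $k>\max_iZ_i$, so the data augmentation scheme of \cite{gmm20} applies, with the scale parameters held fixed.

\subsection{Likelihood}

An increment over a gap of length $\tau$ has the law $q^\tau=\exp(\tau\bar\nu)$. Its convolution inverse is $r^\tau=\exp(-\tau\bar\nu)$, and $|r^\tau|\le e^{2\tau\lambda}q^\tau$. Under $\nu_0$ we write $q_0^\tau$ and $r_0^\tau$. Let $n_\tau$ be the number of gaps of length $\tau$, and $\hat q^\tau$ the empirical law of the corresponding increments. The log-likelihood is $\ell=\sum_\tau n_\tau\sum_z\hat q^\tau(z)\log q^\tau(z)$. Its derivative with respect to $\nu(k)$ is
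\begin{equation}\label{eq:score}
\partial_k\ell=\sum_\tau n_\tau\tau D^\tau_k,\qquad D_k^\tau=\sum_yq^\tau(y)e^\tau(k+y),\qquad e^\tau=\frac{\hat q^\tau}{q^\tau}-1 .
\end{equation}
Note that $D_0^\tau=0$ and $D^\tau_k\ge-1$. We often omit the superscript $\tau$.

\section{Frequentist asymptotics}\label{sec:asymptotics}

Let $S$ be the support of $\nu_0$, let $\Gamma$ be the set of non-zero finite sums of elements of $S$, and put $B=\Gamma\setminus S$. Thus $B$ consists of the non-zero values that can occur as increments but not as jumps. Throughout, we use the prior \eqref{eq:prior} and make the following assumptions.

\begin{enumerate}
\item[(A1)] The gaps lie in a fixed finite set $\mathcal T\subset(0,\infty)$, and $n_\tau/n\to\pi_\tau>0$ for $\tau\in\mathcal T$.
\item[(A2)] We have $\nu_0\ne0$ and $M_{p_0}(\nu_0)<\infty$ for some $p_0>\gamma$.
\item[(A3)] In the two-sided case, $\Gamma=\J$.
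\end{enumerate}
For $d=1$, (A3) says that jumps of both signs occur and have greatest common divisor one. Decreasing $p_0$ if necessary, we fix $p$ with
\[
\gamma<p<p_0\le2\gamma-d .
\]

We first describe the limit. On $\mathcal T\times(\Gamma\cup\{0\})$, put $P(\tau,z)=\pi_\tau q_0^\tau(z)$ and $\langle f,g\rangle=\sum Pfg$. For $h\in\ell_1(\Gamma)$, define the score operator $A$ by
\begin{equation}\label{eq:A}
q_0^\tau\,Ah(\tau,\cdot)=\tau\bar h*q_0^\tau,\qquad\text{so that}\qquad \tau\bar h=r_0^\tau*\big(q_0^\tau\,Ah(\tau,\cdot)\big).
\end{equation}
Put $s_k=A\delta_k$ and $I_{kl}=\langle s_k,s_l\rangle$. Since $p>d$, we have $\sum_z\sqrt{q_0^\tau(z)}<\infty$. Hence $\sqrt n(\hat q^\tau-q_0^\tau)$ is tight in $\ell_1$ and converges in law, jointly in $\tau$, to $q_0^\tau\xi(\tau,\cdot)$. Here $\xi$ is centred Gaussian, independent across $\tau$, and
\[
\operatorname{Cov}\big(\xi(\tau,y),\xi(\tau,z)\big)=\pi_\tau^{-1}\big(\ind_{\{y=z\}}/q_0^\tau(z)-1\big).
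\]
For a possibly random function $f$, define
\[
N_\alpha(f)=\sup_{K\ge1}K^{-\alpha}\,\ee\sum_\tau\sum_{|z|\le K}Pf^2 ,
\]
where $\xi$ is held fixed in the expectation. Each $P\xi^2$ has mean at most one, so $N_\gamma(\xi)<\infty$ almost surely. Proposition~\ref{prop:comm}(ii) below gives $\sum(1+|z|)^pPs_k^2<\infty$ by duality. Therefore $I_{kl}$ is finite, and $\langle s_k,f\rangle$ converges absolutely whenever $N_\alpha(f)<\infty$ for some $\alpha<p$.

Fix $\xi$. We call a probability measure $\Lambda$ on $\ell_1(\Gamma)$ a \emph{Gibbs measure} if $h\sim\Lambda$ satisfies $N_\gamma(Ah)<\infty$, and the conditional density of each $h(k)$ given the other coordinates is proportional to
\begin{equation}\label{eq:gibbs}
\exp\Big(x\big\langle s_k,\xi-A(h-h(k)\delta_k)\big\rangle-\tfrac12I_{kk}x^2\Big)\times
\begin{cases}1,&k\in S,\\ x^{a_k-1}\ind_{\{x>0\}},&k\in B.\end{cases}
\end{equation}
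Let $\Lambda_n$ be the posterior law of $\sqrt n(\nu-\nu_0)$, and $\hat\nu_n$ the posterior mean. The space of probability measures on $\ell_1$ carries the weak topology.

\begin{thm}\label{thm:limit}
For almost every $\xi$ there is exactly one Gibbs measure $\Lambda_\xi$, and
\[
\Big(\Lambda_n,\ \sqrt n(\hat\nu_n-\nu_0)\Big)\longrightarrow\Big(\Lambda_\xi,\ \int h\,\Lambda_\xi(\dd h)\Big)\quad\text{in law}.
\]
In particular, the posterior contracts in $\ell_1$ at the exact rate $1/\sqrt n$.
\end{thm}

Next put $W_k=\langle s_k,\xi\rangle$ and $S_m=\{k\in S:|k|\le m\}$. Let $I^{(m)}=(I_{kl})_{k,l\in S_m}$ and $G^{(m)}=(I^{(m)})^{-1}(W_k)_{k\in S_m}$. By Lemma~\ref{lem:G}, $G^{(m)}$ converges to a centred Gaussian element $G$ of $\ell_1(S)$. Its covariance is the limit of the Cram\'er--Rao bounds $(I^{(m)})^{-1}$, so $G$ is the efficient limit in the model where $S$ is known. Let $G'$ be an independent copy of $G$.

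Fix a level $\rho\in(0,1)$ and a continuous seminorm $\|\cdot\|$ on $\ell_1$ such that $\|G\|$ is not almost surely zero. Let $\mathcal C_n=\{\nu:\|\nu-\hat\nu_n\|\le R_n\}$, where $R_n$ is the posterior $\rho$-quantile of $\|\nu-\hat\nu_n\|$. Examples are $\ell_1$-balls, uniform bands for the distribution function of $\nu$, and intervals for $\lambda$ or for $\nu(k)$ with $k\in S$.

\begin{thm}\label{thm:bvm}
\begin{enumerate}[\upshape(i)]
\item Suppose that $S\cup\{0\}$ is closed under addition, that is, $B=\emptyset$. Then $\Lambda_\xi$ is the law of $G+G'$ given $\xi$. Consequently $\sqrt n(\hat\nu_n-\nu_0)\to G$ in law, the posterior law of $\sqrt n(\nu-\hat\nu_n)$ converges in probability to the law of $G$, and
\[
\pp(\nu_0\in\mathcal C_n)\to\rho .
\]
\item If $k\in B$, there is no centring $c_n$, random or not, for which the posterior law of $\sqrt n(\nu(k)-c_n)$ converges in probability to a normal law.
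\end{enumerate}
\end{thm}

\begin{thm}\label{thm:oracle}
Consider priors \eqref{eq:prior} indexed by $j$, with common rates $b_k$ and uniformly bounded shapes $a_k^{(j)}$. Suppose that $a_k^{(j)}\to0$ as $j\to\infty$ for every $k$. Then, for almost every $\xi$, the measure $\Lambda^{(j)}_\xi$ converges to the law of $G+G'$ given $\xi$, and its mean converges to $G$. Moreover,
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\big|\pp(\nu_0\in\mathcal C_n^{(j)})-\rho\big|=0 .
\]
\end{thm}

\begin{rem}
The geometric example of \cite{gmm20}, which their theorem excludes, falls under Theorem~\ref{thm:bvm}(i). Every finitely supported $\nu_0$ falls under part (ii). In Theorem~\ref{thm:oracle} one may take $a_k^{(j)}=1/j$ for $|k|\le j$ and $a_k^{(j)}=1$ otherwise. This gives a reason for using a small shape, such as their value $0.01$.
\end{rem}

\begin{rem}
Since $\gamma>d$ is arbitrary, any moment of order above $d$ can be accommodated. Order $d$ cannot. The measure $\nu_0(k)=|k|^{-2d}\log^{-2}(1+|k|)$ has $M_d(\nu_0)<\infty$ and $\sum_k\sqrt{\nu_0(k)}=\infty$. Even under continuous observation, the information bound for $\nu(k)$ is a constant times $\nu_0(k)$. The standard deviations of the coordinates of a Gaussian element of $\ell_1$ are summable, so no efficient Gaussian limit exists in $\ell_1$ for this $\nu_0$.
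\end{rem}

We now turn to the proofs, in which $n$ is always large.

\subsection{Localisation and integration by parts}

Lemma~\ref{lem:local} provides a constant $M$ and events $\Omega_n$, with $\pp(\Omega_n)\to1$, on which $M_p(\hat q^\tau)\lesssim1$ and
\begin{equation}\label{eq:local}
\E\Big[(1+\lambda)\,\ind\big\{M_p(\nu)>M\text{ or }\|\nu-\nu_0\|_1>n^{-1/4}\big\}\Big]\le e^{-n^c}.
\end{equation}
With $\phi(t)=\min\{1,(2-t)_+\}$, define
\[
\zeta(\nu)=\phi\big(M_p(\nu)/M\big)\,\phi\big(n^{1/4}\|\nu-\nu_0\|_1\big),\qquad\mathcal G_n=\{\zeta>0\},\qquad\Ez F=\E[\zeta F].
\]
We may assume that $M>M_p(\nu_0)$, so that $\nu_0\in\mathcal G_n$. On $\mathcal G_n$ we have $M_p(q^\tau)\lesssim1$. On $\Omega_n$, \eqref{eq:local} gives $\E|\partial_k\zeta|\le|k|^p/n$ for all $k$.

\begin{lemma}\label{lem:ibp}
On $\Omega_n$ the following bounds hold for all $k\in\J$ and $\tau\in\mathcal T$.
\begin{enumerate}[\upshape(i)]
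\item $\Ez[(\nu_0(k)-\nu(k))\partial_k\ell]\le C(1+b_k\nu_0(k))$.
\item If $0\le\varphi\lesssim|k|^{-p}$ and $\varphi$ is $C$-Lipschitz in $\nu(k)$ on $\mathcal G_n$, then
\[
n\,\Ez\big[\varphi|D_k^\tau|\big]\lesssim(n+b_k)\Ez\varphi+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\nu(k)$, $a=a_k$ and $b=b_k$. Given the other coordinates, the posterior density of $x$ is proportional to $x^{a-1}e^{-(b+T)x}L(x)$. Here $L$ is an entire function with non-negative Taylor coefficients, and
\[
L'/L=\partial_k\ell+T=\sum_\tau n_\tau\tau(D_k^\tau+1).
\]
Let $\Phi$ be Lipschitz in $x$ and vanish for large $x$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\E\big[\Phi\,(a-bx+x\,\partial_k\ell)+x\,\partial_k\Phi\big]=0 .
\end{equation}
The choice $\Phi=\zeta$ yields $-\Ez[x\,\partial_k\ell]\le C$.

If $a\ge1$, we integrate by parts without the factor $x$. The boundary term at zero and the term $(a-1)/x$ have the favourable sign, so $\Ez\partial_k\ell\le b+\E|\partial_k\zeta|$. For the finitely many $k\in S$ with $a<1$, we have $x\ge\nu_0(k)/2$ on $\mathcal G_n$. Then \eqref{eq:ibp} with $\Phi=\zeta/x$ gives the same bound with an extra term $2/\nu_0(k)$. Multiplying by $\nu_0(k)$ proves (i).

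For (ii), let $\Phi\ge0$. Then
\[
\int\Phi\,x^{a-1}e^{-(b+T)x}L'\dd x=\int\Big((b+T)\Phi-\partial_k\Phi+\frac{1-a}x\Phi\Big)x^{a-1}e^{-(b+T)x}\big(L-L(0)\big)\dd x .
\]
Since $0\le L-L(0)\le\min(L,xL')$, it follows that
\[
\min(a,1)\,\E[\Phi L'/L]\le\E\big[(b+T)\Phi+|\partial_k\Phi|\big].
\]
Take $\Phi=\zeta\varphi$ and use $n|D_k^\tau|\lesssim n+L'/L$.
\end{proof}

\subsection{The commutator estimate}

For $K\ge1$, put
\[
\chi(z)=\exp\Big(-\frac{z_1^2+\dots+z_d^2}{2K^2}\Big),\qquad\omega(z)=\Big(1+\frac{|z|}K\Big)^p,\qquad\|f\|_{(K)}^2=\sum_z\frac{q(z)f(z)^2}{\omega(z)} .
\]
Note that $\omega(y+z)\le\omega(y)\omega(z)$ and $\chi\lesssim1/\omega$. Write $Qg(k)=\sum_yq(y)g(k+y)$, and let $\sigma=(\min(p,2)-1)/2>0$.

\begin{prop}\label{prop:comm}
Let $\nu\in\mathcal G_n$ and $\tau\in\mathcal T$, and let $f,g$ have finite norms.
\begin{enumerate}[\upshape(i)]
\item There is a constant $K_*$ such that, for $K\ge K_*$,
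\[
\Big|\sum_k\chi(k)\,\big(r*(qf)\big)(k)\,Qg(k)-\sum_z\chi qfg\Big|\lesssim K^{-\sigma}\|f\|_{(K)}\|g\|_{(K)} .
\]
With $|r|,|f|,|g|$ in place of $r,f,g$, the first sum is at most $C_K\|f\|_{(K)}\|g\|_{(K)}$.
\item For each $k\in\Gamma$ and all $n$ large enough, depending on $k$, we have $Q|g|(k)\le C_k\|g\|_{(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: A bound for general kernels.} Let $K\ge2$, and let $\kappa=q^{\tau/K}$ be the law of an increment over the short time $\tau/K$. By Lemma~\ref{lem:thin}, there is a constant $C_0$ such that $w(z)=e^{C_0|z|/K}$ satisfies
\begin{equation}\label{eq:kappa}
\kappa*q\lesssim wq,\qquad\kappa*(q/w)\lesssim\kappa*q^{\tau(1-1/K)}=q .
\end{equation}
For a sequence $H$, put $[H]^2=\sum_y\omega(y)H(y)^2/\kappa(y)$, with $0/0=0$. By the Cauchy--Schwarz inequality,
\[
\big(|H|*(q|f|)\big)^2\le(\kappa*q)\cdot\big((H^2/\kappa)*(qf^2)\big).
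\]
The first part of \eqref{eq:kappa} and the submultiplicativity of $\omega$ now give
\begin{equation}\label{eq:left}
\sum_k\frac{(|H|*(q|f|))(k)^2}{q(k)w(k)\omega(k)}\lesssim[H]^2\|f\|_{(K)}^2 .
\end{equation}
Put $\tilde g(k)^2=\sum_y\kappa(y)g(k+y)^2/\omega(k+y)$. The Cauchy--Schwarz inequality and the second part of \eqref{eq:kappa} give
\begin{equation}\label{eq:right}
\sum_y|H(y)g(k+y)|\le[H]\,\omega(k)^{1/2}\tilde g(k),\qquad\sum_k\frac{q(k)}{w(k)}\tilde g(k)^2\lesssim\|g\|_{(K)}^2 .
\end{equation}
Hence, for any further family of sequences $H_k$,
\begin{equation}\label{eq:bilinear}
\sum_k\big(|H|*(q|f|)\big)(k)\sum_y|H_k(y)g(k+y)|\lesssim[H]\,\sup_k\big\{w(k)\omega(k)[H_k]\big\}\,\|f\|_{(K)}\|g\|_{(K)} .
\end{equation}

All the sequences we need have the form
\begin{equation}\label{eq:form}
H(y)=\sum_{j\ge0}\frac{\tau^j}{j!}\sum_{y_1+\dots+y_j=y}c(y_1,\dots,y_j)\prod_{i=1}^j\nu(y_i).
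\end{equation}
The sequence $\kappa$ has this form with $c=e^{-\tau\lambda/K}K^{-j}$. One more application of the Cauchy--Schwarz inequality therefore shows that
\begin{equation}\label{eq:bracket}
[H]^2\lesssim\sum_{j\ge0}\frac{(\tau K)^j}{j!}\sum_{y_1,\dots,y_j}c(y_1,\dots,y_j)^2\prod_{i=1}^j\omega(y_i)\nu(y_i).
\end{equation}
In particular $[q]+[r]\le C_K$. So \eqref{eq:bilinear}, with $H=r$ and $H_k=\chi(k)q$, proves the last claim in (i). Part (ii) follows from \eqref{eq:right} with $K=2$ and $H=q$, because $q(k)\ge q_0(k)/2>0$ on $\mathcal G_n$ for large $n$.

\textbf{Step 2: Cancellation.} By the absolute convergence just proved, we may assume that $g$ is bounded. Split $\nu=\nu_s+\nu_b$ into its restrictions to $\{|y|\le K\}$ and $\{|y|>K\}$. Let $\mathsf N$ be convolution with $\tau\nu_s$. As operators on $\ell_1$,
\[
e^{\mathsf N}\chi e^{-\mathsf N}=\sum_{j\ge0}\frac{\operatorname{ad}_{\mathsf N}^j\chi}{j!},\qquad
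(\operatorname{ad}_{\mathsf N}^j\chi)\delta_k=\tau^j\sum_{y_1,\dots,y_j}\prod_i\nu_s(y_i)\,(\nabla_{y_1}\cdots\nabla_{y_j}\chi)(k)\,\delta_{k+\sum y_i},
\]
where $\operatorname{ad}_{\mathsf N}\chi=\mathsf N\chi-\chi\mathsf N$ and $\nabla_y\chi=\chi-\chi(\cdot+y)$. The factors $e^{\mp\tau\lambda}$ in $q$ and $r$ cancel. So the first sum in (i) equals
\[
\sum_k\big(R*(qf)\big)(k)\sum_yH_k(y)g(k+y),\qquad R=\exp(-\tau\nu_b),
\]
where $H_k$ has the form \eqref{eq:form} with $c=\big(\prod_{i:|y_i|\le K}\nabla_{y_i}\big)\chi(k)$.

Cram\'er's inequality \citep[22.14.17]{as64} states that the $j$th derivative of $e^{-x^2/2}$ is at most $2\sqrt{j!}\,e^{-x^2/4}$ in absolute value. Put $\beta=C_0+1$. Every partial derivative of $\chi$ of order $j$ at $x$ is then bounded by $C\sqrt{j!}\,K^{-j}e^{-\beta|x|/K}$. Each difference moves the argument by at most $K$, and so
\[
|c(y_1,\dots,y_j)|\lesssim\sqrt{j!}\;e^{-\beta|k|/K}\prod_{i=1}^je^\beta\min(1,|y_i|/K).
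\]
Furthermore,
\[
K\sum_y\min(1,|y|/K)^2\omega(y)\nu(y)\lesssim K^{-2\sigma}M_p(\nu).
\]
The terms with $j\ge1$ in \eqref{eq:bracket} are thus dominated by a geometric series with ratio $CK^{-2\sigma}$. The same is true for $R$. For $K\ge K_*$ we obtain
\[
[H_k-\chi(k)\delta_0]\lesssim K^{-\sigma}e^{-\beta|k|/K},\qquad[R-\delta_0]\lesssim K^{-\sigma},\qquad[R]+[\delta_0]\lesssim1 .
\]
It remains to apply \eqref{eq:bilinear} to the pairs $(R,\,H_k-\chi(k)\delta_0)$ and $(R-\delta_0,\,\chi(k)\delta_0)$.
\end{proof}

\subsection{Basic posterior inequality via the commutator estimate}

We measure the sampling noise by
\[
\eta^\tau=\Big(\sqrt{\hat q^\tau}-\sqrt{q_0^\tau}\Big)^2,\qquad\Xi_n=1+n\sum_{\tau,z}(1+|z|)^{-\gamma}\eta^\tau(z).
\]
Since $\ee\eta^\tau(z)\le1/n_\tau$ and $\gamma>d$, we have $\ee\Xi_n\lesssim1$. With $e$ as in \eqref{eq:score}, we measure the fit of $\nu$ by
\[
V(K)=n\sum_\tau\sum_{|z|\le K}qe^2,\qquad U_L^2=n\sum_\tau\sum_{|z|\ge L}(1+|z|)^{-p}qe^2 .
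\]
On $\Omega_n$, for $\nu\in\mathcal G_n$ and $k\in\Gamma$,
\begin{equation}\label{eq:U}
\begin{gathered}
\sqrt n\sum_{|z|\ge L}|q-\hat q|\lesssim U_L,\qquad\sqrt n\sum_{|z|\ge L}q(z-k)|e(z)|\le C_kU_L,\\
\sqrt n\,\|\nu-\nu_0\|_1\lesssim U_0+\Xi_n^{1/2}.
\end{gathered}
\end{equation}
The first bound is the Cauchy--Schwarz inequality, and the second is Proposition~\ref{prop:comm}(ii). The third follows from the first, Lemma~\ref{lem:stab} and the bound $\sqrt n\|\hat q-q_0\|_1\lesssim\Xi_n^{1/2}$, which is again the Cauchy--Schwarz inequality.

\begin{prop}\label{prop:basic}
On $\Omega_n$ we have $\Ez V(K)\lesssim\Xi_nK^\gamma$ for all $K\ge1$.
\end{prop}

\begin{proof}
Let $K_0\ge K_*$ and $k_0\ge1$ be constants to be chosen. Until then, no implicit constant depends on them. Put
\[
\Theta=\Xi_n+\sup_{K\ge K_0}K^{-\gamma}\,\Ez V(K).
\]
This is finite. Indeed, $qe^2\le q+\hat q^2/q$, the support of $\hat q$ is finite, and $q(0)\hat q(z)/q(z)\le D_z+1$ is integrable by Lemma~\ref{lem:ibp}(ii).

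Let $K\ge K_0$. Since $\gamma<p<2\gamma$, we have
\begin{equation}\label{eq:scales}
n\,\Ez\|e\|_{(K)}^2\lesssim\Theta K^\gamma,\qquad n\sum_z\frac\eta\omega\le\Xi_nK^\gamma,\qquad\chi(k)b_k\lesssim K^\gamma|k|^p,
\end{equation}
where the first bound comes from summing over dyadic shells. Its case $K=K_0$, together with \eqref{eq:U}, gives
\begin{equation}\label{eq:l1}
\Ez\big[U_0^2+n\|\nu-\nu_0\|_1^2\big]\lesssim\Theta K_0^\gamma .
\end{equation}
We now estimate the directional derivative $Y=\sum_k\chi(k)(\nu_0(k)-\nu(k))\partial_k\ell$ from both sides.

\textbf{Step 1: Upper bound.} By Lemma~\ref{lem:ibp}(ii), the series may be integrated term by term. Lemma~\ref{lem:ibp}(i), \eqref{eq:scales} and $\sum_k\chi(k)\lesssim K^d$ give $\Ez Y\le CK^\gamma$.

\textbf{Step 2: Lower bound.} We have $r*(q_0-q)=\exp(\tau(\bar\nu_0-\bar\nu))-\delta_0$, and hence
\[
\big|r*(q_0-q)-\tau(\bar\nu_0-\bar\nu)\big|\le\psi:=\sum_{j\ge2}\frac{(\tau|\bar\nu_0-\bar\nu|)^{*j}}{j!} .
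\]
Next, $q_0-q=qe+(q_0-\hat q)$. Since $\hat q\le q+q|e|$,
\[
|q_0-\hat q|\le2\sqrt{\hat q\eta}+\eta\le\tfrac12q|e|+2\sqrt{q\eta}+3\eta .
\]
We can therefore write $q_0-q=qf+v$, where $|f-e|\le\frac12|e|+2\sqrt{\eta/q}$ and $|v|\le3\eta$. It follows that
\[
qfe\ge\tfrac14qe^2-4\eta,\qquad qf^2\le5qe^2+8\eta,\qquad|r*v|\lesssim q*\eta .
\]
Insert these decompositions in \eqref{eq:score}, and recall that $D_k=Qe(k)$ and $D_0=0$. Proposition~\ref{prop:comm}(i), Step 1 and \eqref{eq:scales} then yield
\begin{equation}\label{eq:main}
\Ez V(K)\lesssim\Xi_nK^\gamma+\Theta K^{\gamma-\sigma}+n\sum_\tau\sum_{k\in\J}\chi(k)\,\Ez\big[\big((q*\eta)(k)+\psi(k)\big)|D_k|\big].
\end{equation}

\textbf{Step 3: The remainder.} On $\mathcal G_n$ we have $M_p(q*\eta)+M_p(\psi)\lesssim1$. So Lemma~\ref{lem:ibp}(ii) applies to $\varphi=(q*\eta)(k)$ and to $\varphi=\psi(k)$. Since $\sum\chi\,(q*\eta)\lesssim\sum\eta/\omega$, the terms with $q*\eta$ contribute at most $C\Xi_nK^\gamma$, by \eqref{eq:scales}.

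For $|k|>k_0$ we have $\chi(k)\lesssim(K/k_0)^\gamma$. Also $\|\psi\|_1\lesssim\|\nu-\nu_0\|_1^2$. By \eqref{eq:scales} and \eqref{eq:l1}, the terms with $\psi(k)$ and $|k|>k_0$ contribute at most
\[
CK^\gamma+C\Theta K^\gamma(K_0/k_0)^\gamma .
\]

For each of the remaining $k$ we claim that
\begin{equation}\label{eq:smallk}
n\,\Ez\big[\psi(k)|D_k|\big]\le C_k\big(1+n^{-1/4}\Theta K_0^\gamma\big).
\end{equation}
If $k\in\Gamma$, this follows from $\psi(k)\lesssim n^{-1/4}\|\nu-\nu_0\|_1$, the bound $\sqrt n|D_k|\le C_kU_0$ and \eqref{eq:l1}. If $k\notin\Gamma$, we are in the one-sided case. Every decomposition of $k$ then contains a term $l\in\J\setminus\Gamma$ with $|l|\le|k|$. The value $l$ is never observed, so $\nu(l)\lesssim q(l)=q(l)e(l)^2$. Thus $n\psi(k)\le C_kn^{-1/4}U_0^2$, and \eqref{eq:smallk} follows from Lemma~\ref{lem:ibp}(ii) and \eqref{eq:l1}.

Dividing \eqref{eq:main} by $K^\gamma$ and taking the supremum over $K\ge K_0$, we arrive at
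\[
\Theta\le C_{k_0}\Xi_n+\big(CK_0^{-\sigma}+C(K_0/k_0)^\gamma+C_{k_0}n^{-1/4}\big)\Theta .
\]
Choose first $K_0$, then $k_0$, and then $n$ so large that the bracket is at most $1/2$. This proves the claim for $K\ge K_0$. For smaller $K$ it follows because $V$ is increasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

The posterior, $\Xi_n$ and $\Omega_n$ depend on the data only through the $\hat q^\tau$. By Skorokhod's representation theorem, every subsequence has a further subsequence along which we may assume the following almost surely: $\sqrt n(\hat q-q_0)\to q_0\xi$ in $\ell_1$, the sequence $\Xi_n$ is bounded, and $\Omega_n$ holds eventually. Fix such a realisation with $N_\gamma(\xi)<\infty$. It suffices to prove that $\Lambda_n$ is tight with uniformly integrable norms, that its limit points are Gibbs measures, and that there is at most one Gibbs measure.

\subsubsection{Tightness}

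Put $h=\sqrt n(\nu-\nu_0)$. By \eqref{eq:local}, the set $\{\zeta<1\}$ is negligible, also for the posterior mean of $h$. Proposition~\ref{prop:basic} gives
\begin{equation}\label{eq:tail}
\Ez U_L^2\lesssim\Xi_n(1+L)^{\gamma-p}.
\end{equation}
By \eqref{eq:U}, $\sqrt n(q-q_0)$ is therefore tight in $\ell_1$ under the posterior, and $\Ez\|h\|_1^2$ is bounded. On $\mathcal G_n$ we have
\begin{equation}\label{eq:linear}
\big\|r_0*\sqrt n(q-q_0)-\tau\bar h\big\|_1\lesssim\|h\|_1^2/\sqrt n .
\end{equation}
Hence $h$ is tight in $\ell_1$, and $\|h\|_1$ is uniformly integrable.

\subsubsection{Limit points}

Let $\Lambda$ be a limit point. For $z\notin\Gamma\cup\{0\}$ we have $\sqrt n\,q(z)\le C_zU_0^2/\sqrt n$, so $\Lambda$ is carried by $\ell_1(\Gamma)$. Clearly $h(k)\ge0$ for $k\in B$. For $z\in\Gamma\cup\{0\}$, \eqref{eq:linear} shows that $\sqrt n\,e^\tau(z)$ converges in law to $(\xi-Ah)(\tau,z)$, jointly with $h$. By Proposition~\ref{prop:basic} and Fatou's lemma, $N_\gamma(Ah)<\infty$ under $\Lambda$.

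For $k\in\Gamma$, put $g_k(h)=\langle s_k,\xi-Ah\rangle$, and consider
\[
n^{-1/2}\partial_k\ell=\sum_\tau\frac{n_\tau}n\,\tau\sum_zq(z-k)\sqrt n\,e(z).
\]
By \eqref{eq:U} and \eqref{eq:tail}, this has a bounded second moment under $\Ez$, and the tails of the series are uniformly small. A term with $z\notin\Gamma\cup\{0\}$ tends to zero, because then $e(z)=-1$ and $z-k\notin\Gamma\cup\{0\}$. Since $\sum_zq_0^\tau(\xi-Ah)=0$, we conclude that $(h,n^{-1/2}\partial_k\ell)$ converges in law to $(h,g_k(h))$.

Let $\varphi$ be a smooth, compactly supported function of finitely many coordinates of $h$, including $h(k)$, and let $\varphi_k$ be its derivative in $h(k)$. Apply \eqref{eq:ibp} to $\Phi=\zeta\varphi(h)$, dividing by $\sqrt n$ if $k\in S$. In the limit,
\begin{equation}\label{eq:stein}
\begin{aligned}
\int(\varphi_k+g_k\varphi)\dd\Lambda&=0,&&k\in S,\\
\int\big(h(k)\varphi_k+(a_k+h(k)g_k)\varphi\big)\dd\Lambda&=0,&&k\in B.
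\end{aligned}
\end{equation}
Taking $\varphi$ of product form shows that these identities hold conditionally on the other coordinates. With $x=h(k)$ we have $g_k=u-I_{kk}x$, where $u$ depends only on the other coordinates. So \eqref{eq:stein} is a first-order differential equation for the conditional law, in the sense of distributions. On $\rr$ for $k\in S$, and on $(0,\infty)$ for $k\in B$, its solutions are the multiples of \eqref{eq:gibbs}. For $k\in B$, an atom at zero would leave an extra multiple of $a_k\varphi(0)$ in \eqref{eq:stein}, and is therefore impossible. Thus $\Lambda$ is a Gibbs measure.

\subsubsection{Uniqueness}

We need the linear counterpart of Proposition~\ref{prop:basic}.

\begin{lemma}\label{lem:linear}
Let $\gamma\le\alpha<p$ and $t\ge0$. Let $h$ be a random element of $\ell_1(\Gamma)$ with $N_\alpha(Ah)<\infty$. Let $v$ satisfy $N_\alpha(v)<\infty$ and $\sum_zq_0^\tau(z)v(\tau,z)=0$ for each $\tau$. If $\ee[h(k)\langle s_k,Ah-v\rangle]\le t$ for all $k\in\Gamma$, then
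\[
N_\alpha(Ah)\le C\big(t+N_\alpha(v)\big),
\]
where $C$ does not depend on the shapes. In particular, $h=0$ if $t=0$ and $v=0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:comm}(i) with $\nu=\nu_0$, $f=Ah$ and $g=Ah-v$, and sum over $\tau$ with weights $\pi_\tau$. By \eqref{eq:A}, the first sum becomes $\sum_k\chi(k)h(k)\langle s_k,g\rangle$. The absolute bound in the proposition justifies Fubini's theorem, so this sum has mean at most $CtK^d$. Let $\Theta$ be the supremum that defines $N_\alpha(Ah)$, restricted to $K\ge K_0$. Since $fg\ge(f^2-v^2)/2$, we get
\[
\Theta\le C\big(t+N_\alpha(v)\big)+CK_0^{-\sigma}\Theta .
\]
Choose $K_0$ large. The last claim holds because $A$ is injective, by \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\gamma\le\alpha<p$, and let $F\subset\Gamma$ be such that $a_k\ge1$ on $B\setminus F$. There is at most one law on $\ell_1(\Gamma)$ with $N_\alpha(Ah)<\infty$, with prescribed constant values of $h$ on $F$, and with the conditional densities \eqref{eq:gibbs} for $k\notin F$.
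\end{lemma}

\begin{proof}
Take two such laws and enumerate $\Gamma\setminus F$. Generate samples $h,h'$ from them one coordinate at a time, applying the two conditional quantile functions to the same independent uniform variables.

Fix $k\notin F$, and let $a=a_k$ if $k\in B$ and $a=1$ if $k\in S$. Given the earlier coordinates, the density $f$ of $h(k)$ is a mixture over $u$ of densities proportional to $x^{a-1}e^{ux-I_{kk}x^2/2}$. It is thus $x^{a-1}e^{-I_{kk}x^2/2}$ times a Laplace transform, and so is smooth and positive on $\rr$ or on $(0,\infty)$. Differentiation gives
\[
\frac{f'(x)}{f(x)}=\frac{a-1}x+\ee\big[g_k(h)\bigm|\text{earlier coordinates},\ h(k)=x\big].
\]
The same holds for $h'$. The coordinates of $h$ up to $k$ generate the same $\sigma$-field as those of $h'$, namely that of the uniform variables used so far. The variables $h(k)$ and $g_k(h)$ are square integrable, since $N_\alpha(Ah)<\infty$, and likewise for $h'$. Lemma~\ref{lem:quantile}, applied conditionally, yields
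\[
\ee\big[(h(k)-h'(k))\,(g_k(h)-g_k(h'))\big]\ge0 .
\]
This is trivially true for $k\in F$ as well. As $g_k(h)-g_k(h')=-\langle s_k,A(h-h')\rangle$, Lemma~\ref{lem:linear} gives $h=h'$.
\end{proof}

Now take two Gibbs measures, and let $F$ be the finite set $\{k\in B:a_k<1\}$. If $F$ is empty, they coincide by Lemma~\ref{lem:unique}. Otherwise, recall that a Markov kernel with a strictly positive density has at most one invariant law. The conditional law of $h|_F$ given the remaining coordinates is invariant under a sweep of the updates \eqref{eq:gibbs} through $F$. It is therefore the same for both measures, and has a positive density on $(0,\infty)^F$.

Fix $\alpha\in(\gamma,p)$. Under both measures $\sum(1+|z|)^{-\alpha}P(Ah)^2$ has a finite mean. So for Lebesgue-almost every value of $h|_F$, the two conditional laws of the remaining coordinates satisfy $N_\alpha(Ah)<\infty$, and they agree by Lemma~\ref{lem:unique}. The two marginal laws of $h|_F$ are thus invariant under the same kernel, which draws the remaining coordinates and then redraws $h|_F$. This kernel has a positive density, so the marginals agree. Theorem~\ref{thm:limit} is proved.\qed

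\subsection{Proof of Theorem \ref{thm:bvm}}

Let $\Lambda^\circ_\xi$ be the law of $G+G'$ given $\xi$, and let $W_k'$ be the copy of $W_k$ that belongs to $G'$. By Lemma~\ref{lem:G}, for almost every $\xi$ we have $N_\gamma(Ah)<\infty$ under $\Lambda^\circ_\xi$, and $g_k(G+G')=-W_k'$ for $k\in S$. Since $\operatorname{Cov}(G'(l),W_k')=\ind_{\{k=l\}}$, Gaussian integration by parts gives the first identity in \eqref{eq:stein}. So $\Lambda_\xi^\circ$ has the conditional densities \eqref{eq:gibbs} for all $k\in S$.

If $B=\emptyset$, it follows that $\Lambda_\xi=\Lambda_\xi^\circ$, and Theorem~\ref{thm:limit} gives the two limit laws in (i). The distribution function of $\|G\|$ is positive and log-concave on $(0,\infty)$, and it vanishes at zero by the Gaussian zero-one law. It is therefore continuous. The distance from $\sqrt nR_n$ to the set of $\rho$-quantiles of $\|G\|$ tends to zero in probability, while $\sqrt n\|\hat\nu_n-\nu_0\|\to\|G\|$ in law. Hence the coverage tends to $\rho$.

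If a centring as in (ii) existed, then $\sqrt n\,c_n$ would be tight. Passing to a subsequence, we would find that the law of $h(k)$ under $\Lambda_\xi$ is almost surely a translate of a normal law. But it has a density and is carried by a half-line.\qed

\subsection{Proof of Theorem \ref{thm:oracle}}

By \eqref{eq:gibbs}, the mean of $h(k)\langle s_k,Ah-\xi\rangle$ under $\Lambda_\xi^{(j)}$ equals $1$ for $k\in S$ and $a_k^{(j)}$ for $k\in B$. Lemma~\ref{lem:linear}, with $v=\xi$, shows that $N_\gamma(Ah)$ is bounded uniformly in $j$. Hence the mean of $\sum_{|z|\ge L}(1+|z|)^{-p}P(Ah)^2$ is bounded and tends to zero as $L\to\infty$, uniformly in $j$. By \eqref{eq:A}, the measures $\Lambda_\xi^{(j)}$ are tight and have bounded second moments. The tails of the series defining $g_k$ are also uniformly small in mean square.

Every limit point therefore satisfies $N_\gamma(Ah)<\infty$ and \eqref{eq:stein} with $a_k=0$. For $k\in B$, the conditional law of $h(k)$ on $(0,\infty)$ is then a multiple of $x^{-1}e^{ux-I_{kk}x^2/2}$. This function is not integrable, so $h(k)=0$. Lemma~\ref{lem:unique} with $F=B$ identifies the limit point as $\Lambda_\xi^\circ$. The means converge by uniform integrability.

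Suppose the claim on coverage failed. We could then choose $j_l\to\infty$ and arbitrarily large $n_l$ along which the coverage stays away from $\rho$. If $n_l$ grows fast enough, the pair in Theorem~\ref{thm:limit} converges in law to $(\Lambda_\xi^\circ,G)$ along this sequence. The proof of Theorem~\ref{thm:bvm}(i) then shows that the coverage tends to $\rho$, a contradiction.\qed

\section{Outlook}\label{sec:outlook}

We have determined the limit of the posterior in discrete decompounding under the prior \eqref{eq:prior}, and shown that the additive structure of the support decides whether it is Gaussian.

Some cases are not covered. We do not treat gaps that range over a continuum, a hyperprior on the scales, or infinitely many shapes below one. In particular, the truncated hierarchical prior used in the simulations of \cite{gmm20} is not itself in our class. Our theorems also concern a fixed $\nu_0$, and we make no claim of uniformity over measures with very small positive coordinates.

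\appendix
\section{Technical results}\label{app}

For $\J=\N$, the first lemma is contained in Lemma 1 of \cite{gmm20}, which rests on \cite{bg03}.

\begin{lemma}\label{lem:stab}
For every $\nu$ and $\tau\in\mathcal T$, we have $\min(1,\|\nu-\nu_0\|_1)\lesssim\|q^\tau-q_0^\tau\|_1$.
\end{lemma}

\begin{proof}
Put $x=r_0*(q-q_0)$. We may assume that $\|x\|_1\le1/2$. The series $y=-\sum_{j\ge1}(-x)^{*j}/j$ satisfies $\|y\|_1\le2\|x\|_1$ and $\exp(y)=\delta_0+x=\exp(\tau(\bar\nu-\bar\nu_0))$. The Fourier transform of $y-\tau(\bar\nu-\bar\nu_0)$ is continuous, takes values in $2\pi i\Z$ and is real at the origin. Hence it vanishes.
\end{proof}

\begin{lemma}\label{lem:local}
There are constants $M,c>0$ and events $\Omega_n$, determined by the $\hat q^\tau$ and with $\pp(\Omega_n)\to1$, on which $M_p(\hat q^\tau)\lesssim1$ and \eqref{eq:local} holds.
\end{lemma}

\begin{proof}
The bound on $M_p(\hat q^\tau)$ is the law of large numbers. The posterior is proportional to $e^{-\mathcal D}\Pi$, where $\mathcal D(\nu)=\sum_\tau n_\tau KL(\hat q^\tau,q^\tau)\ge0$. Put $m=n^{1/(2\gamma)}$ and $\theta=nm^{-p}$. Then $\theta$ is a positive power of $n$, and $\theta\le\sqrt n$.

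\textbf{Step 1: The denominator.} Let $F$ be the set on which $\nu(k)-\nu_0(k)\in[1/n,2/n]$ for all $|k|\le m$. By Jensen's inequality,
\begin{equation}\label{eq:evidence}
0\le-\log\int e^{-\mathcal D}\dd\Pi\le-\log\Pi(F)+\int\mathcal D\dd\Pi(\cdot\mid F).
\end{equation}
The form of the gamma density gives
\[
-\log\Pi(F)\lesssim m^d\log n+\sum_{|k|\le m}b_k\nu_0(k)\lesssim m^d\log n+nm^{-p_0}.
\]
Next, $\ee KL(\hat q,q)=\ee KL(\hat q,q_0)+KL(q_0,q)$. An increment is a function of independent Poisson jump counts, so
\[
KL(q_0,q)\le\tau\sum_k\Big(\nu_0(k)\log\frac{\nu_0(k)}{\nu(k)}-\nu_0(k)+\nu(k)\Big).
\]
On $F$, each term with $|k|\le m$ is at most $2/n$. The prior mean of the sum of the other terms is at most $C(m^{-p_0}\log n+m^{d-2\gamma})$.

Size-biasing the binomial distribution and using Jensen's inequality gives
\[
\ee KL(\hat q,q_0)\le\sum_zq_0(z)\log\Big(1+\frac1{n_\tau q_0(z)}\Big).
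\]
For $x,t>0$ we have $x\log(1+1/x)\le\min\{1,\,x\log(1+t)+1/t\}$. We take $x=n_\tau q_0(z)$, and use the first bound for $|z|\le m$ and the second, with $t=|z|^{d+1}$, for $|z|>m$. This gives $n\,\ee KL(\hat q,q_0)\lesssim m^d+nm^{-p_0}\log n$.

Since $p_0\le2\gamma-d$, the mean of the right-hand side of \eqref{eq:evidence} is at most $Cnm^{-p_0}\log n=o(\theta)$. Hence $\int e^{-\mathcal D}\dd\Pi\ge e^{-o_{\pp}(\theta)}$.

\textbf{Step 2: The numerator.} We cover the set in \eqref{eq:local} by three sets.

First suppose that $\|\nu-\nu_0\|_1>n^{-1/4}$. We have $\|\hat q-q_0\|_1=O_{\pp}(n^{-1/2})$. So Lemma~\ref{lem:stab} and Pinsker's inequality give $\mathcal D\gtrsim\sqrt n\ge\theta$ for all such $\nu$, with probability tending to one.

Next suppose that $\|\nu-\nu_0\|_1\le1$ and $\sum_{|k|\le m}|k|^p\nu(k)>M/2$. Put $f(z)=\min\{1,(|z|/m)^p\}$. The variational formula for $KL$ and the bound $q(k)\gtrsim\nu(k)$ give
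\[
KL(\hat q,q)\ge-\sum\hat qf-\log\sum qe^{-f}\ge\tfrac12\sum qf-\sum\hat qf\ge m^{-p}(cM-C).
\]
So $\mathcal D\ge\theta$ if $M$ is large.

Finally, for a small constant $c$ we have $c\theta|k|^p\le b_k/2$ whenever $|k|>m$. The moment generating function of the gamma distribution then yields
\[
\Pi\Big(\sum_{|k|>m}|k|^p\nu(k)>M/2\Big)\le\exp\Big(-c\theta M/2+2c\theta\sum_k\frac{a_k|k|^p}{b_k}\Big)\le e^{-\theta}
\]
for large $M$. The series converges because $p<2\gamma-d$.

The posterior mass of the set in \eqref{eq:local} is thus at most $e^{-c\theta}$, with probability tending to one. Step 1 also gives $\E(1+\lambda)^2\le e^{o_{\pp}(\theta)}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:thin}
There is a constant $C_0$ such that, for $\nu\in\mathcal G_n$, $\tau\in\mathcal T$, $|t|\le1/2$ and all $z$,
\[
e^{-C_0|t||z|}q^\tau(z)\lesssim q^{(1+t)\tau}(z)\lesssim e^{C_0|t||z|}q^\tau(z).
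\]
\end{lemma}

\begin{proof}
Let $Z$ be an increment over time $\tau$ under $\nu$, and $N$ its number of jumps. Then
\[
q^{(1+t)\tau}(z)=e^{-t\tau\lambda}\,\ee\big[(1+t)^N\ind_{\{Z=z\}}\big].
\]
In the one-sided case $N\le|Z|$, and the claim follows.

In the two-sided case, (A3) provides a finite set $S_0\subset S$ such that all unit vectors and their negatives are sums of elements of $S_0$. For $\nu\in\mathcal G_n$ we have $\nu\ge c$ on $S_0$. Put $m=1+|z|$. The point $z$ is a sum of at most $Cm$ elements of $S_0$, so $q^\tau(z)\ge(Cm)^{-Cm}$. For a large constant $C'$, therefore,
\[
\ee\big[2^N\ind_{\{N>C'm\}}\big]\le\sum_{j>C'm}\frac{(2\tau\lambda)^j}{j!}\le\tfrac12q^\tau(z).
\]
Hence $\ee[(1+t)^N\mid Z=z]$ lies between $\frac12(1-|t|)^{C'm}$ and $(1+|t|)^{C'm}+\frac12$.
\end{proof}

\begin{lemma}\label{lem:quantile}
Let $J=\rr$ and $a=1$, or let $J=(0,\infty)$ and $a\ge1$. For $i=1,2$, let $f_i$ be a smooth positive density on $J$ with quantile function $x_i\in L^2(0,1)$. Suppose that $(f_i'/f_i)\circ x_i=(a-1)/x_i+u_i$ with $u_i\in L^2(0,1)$. Then
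\[
\int_0^1(x_1-x_2)(u_1-u_2)\dd t\ge0 .
\]
\end{lemma}

\begin{proof}
Put $F_i=f_i\circ x_i$, so that $x_i'=1/F_i$ and $F_i'=(a-1)/x_i+u_i$. Then
\[
(x_1-x_2)(u_1-u_2)\ge(x_1-x_2)(F_1-F_2)'=\big((x_1-x_2)(F_1-F_2)\big)'+\frac{(F_1-F_2)^2}{F_1F_2}.
\]
It remains to show that $(x_1-x_2)(F_1-F_2)$ tends to zero at both ends.

Consider an end at which $|x_i|\to\infty$, and let $s$ be the distance to it. There $F_i'$ is square integrable, so $F_i$ has a limit. The limit is zero because $1/F_i$ is not integrable. Hence $F_i=o(s^{1/2})$. Also $x_i=o(s^{-1/2})$, since $x_i$ is monotone and square integrable. At an end where $x_i\to0$, the inequality $F_i'\ge u_i$ shows that $F_i$ stays bounded.
\end{proof}

\begin{lemma}\label{lem:G}
There is a centred Gaussian element $G$ of $\ell_1(S)$, jointly Gaussian with $\xi$, such that $\ee\|G^{(m)}-G\|_1\to0$. At every point, $P(AG)^2$ has mean at most one. For $k,l\in S$,
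\[
\langle s_k,AG\rangle=W_k,\qquad\operatorname{Cov}(G(l),W_k)=\ind_{\{k=l\}} .
\]
\end{lemma}

\begin{proof}
The matrix $I^{(m)}$ is invertible because $A$ is injective, and it is the covariance matrix of $(W_k)_{k\in S_m}$. Let $\mathsf P_m$ be the orthogonal projection in $L^2(P)$ onto the span of the $s_k$ with $k\in S_m$. For $f\in L^2(P)$ we have $\langle f,AG^{(m)}\rangle=\langle\mathsf P_mf,\xi\rangle$. This variable has variance at most $\langle f,f\rangle$, and it is Cauchy in mean square because $\mathsf P_mf$ converges.

Taking for $f$ a normalised indicator, we see that $\sqrt P\,AG^{(m)}$ converges in mean square at each point, with second moment at most one. Since $\sum\sqrt P<\infty$, dominated convergence and \eqref{eq:A} show that $G^{(m)}$ converges in $\ell_1$ in mean. The two identities hold for $G^{(m)}$ when $k,l\in S_m$. They pass to the limit, because $\sum\sqrt P\,|s_k|<\infty$ by the Cauchy--Schwarz inequality.
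\end{proof}

\end{document}
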